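# Spectrum-Aware Debiasing for Arbitrary Convex Penalties: A Dimension-Free Gaussian Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sur showed that the spectrum-aware debiased estimator has asymptotically Gaussian empirical distribution under right-rotationally invariant designs. Their theorem needs a separable penalty, and either strong convexity or a very sparse Lasso solution. We prove a finite-sample theorem for arbitrary convex penalties and ellipsoidal designs. Whenever the estimation error is bounded and an observable effective ridge is not small, the entire standardized error vector lies within Euclidean distance $O_{\mathbb P}(1)$ of a standard Gaussian vector in $\mathbb R^p$. This order is optimal. The theorem settles the ellipsoidal conjecture of Li and Sur, after a misprinted exponent is corrected, and it covers the Lasso at every fixed penalty level and for every bounded spectrum. We also prove a central limit theorem for a single contrast with no exchangeability assumption. The proofs compare the exact density of the estimator with a mixture of spherical laws, and use no fixed-point equations.

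## 1. Introduction

A penalized estimator can be used for inference only after its shrinkage has been undone. Consider the model $y=X\beta^\star+\varepsilon$ with $X\in\mathbb R^{n\times p}$, a convex penalty $h$, and the estimators

$$
\hat\beta\in\arg\min_b\ \tfrac12\|y-Xb\|^2+h(b),\qquad
\hat\beta^{\rm d}=\hat\beta+\hat\gamma^{-1}\Sigma^{-1}X^\top(y-X\hat\beta).
\tag{1.1}
$$

For Gaussian rows with covariance proportional to $\Sigma$, the correct $\hat\gamma$ is a degrees-of-freedom adjustment [5, 7, 11]. Li and Sur [12] took $\Sigma=I$ and let $X$ have Haar right singular vectors. They constructed an adjustment $\hat\gamma$ from the spectrum of $X$, together with a variance estimate $\hat\tau$. Their main theorem says that the empirical distribution of the entries of $\hat\tau^{-1/2}(\hat\beta^{\rm d}-\beta^\star)$ converges to $N(0,1)$. It builds on vector approximate message passing (VAMP) [17] and on [10, 19].

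That theorem has four limitations.

- The penalty must be separable and $\Sigma=I$. The general case is stated in [12] as a conjecture.
- The objective must be strongly convex. The Lasso with $p>n$ is covered only when its active fraction is below a threshold, for which the proof gives at most $0.00148$.
- There is no rate of convergence.
- Inference on a given coordinate needs an exchangeable signal. Removing this assumption is posed there as an open problem.

The closest later work is by Tan, Yang and Rush [20]. They obtain the asymptotic risk for every separable convex penalty to which a fixed ridge term has been added. Finite-sample and non-separable analyses of VAMP [6, 9] describe the iterates of the algorithm, not the minimizer. The survey [13] asks for comparison inequalities for rotationally invariant designs.

Our contributions are as follows.

1. We couple the standardized error with $z\sim N(0,I_p)$ so that their squared distance is at most $C\log(1/\delta)$ outside probability $\delta$ (Theorem 3.2). The conjecture in [12] asks only for $o(p)$.
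2. We verify the hypotheses for strongly convex objectives, for the Lasso at every fixed level, and for a class of non-separable norms (Proposition 3.1).
3. We prove asymptotic normality for each deterministic contrast along which $\hat\beta$ has error $o_{\mathbb P}(\sqrt p)$ (Theorem 3.3).
4. We show that the bound in item 1 and the condition in item 3 are sharp (Proposition 3.5).

### 1.1. Intuition via the density of the estimator

Take $\Sigma=I$, let $u=\hat\beta-\beta^\star$, and let $g$ be the subgradient of $h$ at the solution. Changing variables from the noise to $u$ gives a density containing $\det(X^\top X+H)$, where $H$ is the Hessian of $h$. We split this determinant according to its degree $j$ in $X^\top X$. Averaging over rotations then produces a factor $1/\binom pj$.

Now draw $q$ from a Beta$(j+1,p-j+1)$ law, and choose $\gamma,\mu>0$ with $\gamma/(\gamma+\mu)=q$ and $\gamma u+g\perp\mu u-g$. The Beta density cancels the binomial coefficient. The remaining determinants are the Jacobians of two changes of variables, and they cancel too. What is left is a spherical law for $\gamma u+g$, multiplied by two probabilities that force $\gamma\approx\hat\gamma$.

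Several ingredients have precedents. The change of variables appears in [21], and Kac–Rice formulas were applied to convex estimation with Gaussian designs in [2]. The averaged determinant is the finite free convolution of [14], and the role of $j$ parallels that of conic intrinsic volumes [1]. Appendix D adapts the resolvent identities of [16]. Integrating by parts along the contrast follows the Gaussian argument of [5].

### 1.2. Organization

Section 2 gives the assumptions, Section 3 the results, and Section 4 their limitations. All proofs are in the appendices.

## 2. Assumptions and Preliminaries

### 2.1. Design matrix, signal and noise

Fix $K\ge1$. We write $\operatorname{av}$ for the average over $i\le p$.

**Assumption 1.** The design is $X=Q^\top DO\Sigma^{1/2}$. Here $Q$ is orthogonal, $D$ is rectangular diagonal with nonnegative entries, and $\Sigma\succ0$ is known. These matrices and $\beta^\star$ are deterministic. The matrix $O$ is Haar on $\mathbb O(p)$ and independent of $\varepsilon\sim N(0,\sigma^2I_n)$, where $\sigma>0$. The entries of $\Lambda=D^\top D=\operatorname{diag}(\lambda_i)$ satisfy $\operatorname{av}\lambda=1$ and $\lambda_i\le K$, and $n\le Kp$.

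Put
$$
Z=X\Sigma^{-1/2},\qquad \hat\varepsilon=y-X\hat\beta,\qquad u=\Sigma^{1/2}(\hat\beta-\beta^\star),\qquad g=Z^\top\hat\varepsilon .
$$

### 2.2. Penalty function

**Assumption 2.** The function $h:\mathbb R^p\to(-\infty,\infty]$ is proper, closed and convex.

Let $h_\Sigma=h(\Sigma^{-1/2}\cdot)$. If the proximal map of $h_\Sigma$ is differentiable at $\Sigma^{1/2}\hat\beta+g$, write the eigenvalues of its Jacobian as $1/(1+\kappa_i)$, with $\kappa_i\in[0,\infty]$. For smooth $h$, the $\kappa_i$ are the eigenvalues of $\Sigma^{-1}\nabla^2h(\hat\beta)$. For the penalties of [12], they agree almost surely, on the event $\mathcal E$ below, with the extended second derivatives used there.

### 2.3. Adjustment and variance estimate

Define
$$
\alpha(x)=\operatorname{av}\frac{x}{x+\kappa},\qquad
\ell(x)=\operatorname{av}\frac{\lambda}{\lambda+x},\qquad
\Gamma(x)=\frac{x\,\ell(x)}{1-\ell(x)}=\Big(\operatorname{av}\frac1{\lambda+x}\Big)^{-1}-x .
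$$
We allow $x=\infty$ by continuity, and also $x=0$ when $\lambda_{\min}>0$. The function $\ell$ is strictly decreasing, $\alpha$ is nondecreasing, and $\Gamma$ is nondecreasing by Cauchy–Schwarz. Hence the equation
$$
\alpha(\Gamma(\hat\mu))=\ell(\hat\mu)
\tag{2.1}
$$
has at most one root. We call $\hat\mu$ the *effective ridge*, and set $\hat\gamma=\Gamma(\hat\mu)$ and $\hat q=\ell(\hat\mu)$.

Let $\lambda_i=0$ for $i>p$, and put
$$
M_i=1-\hat q+\hat q\lambda_i/\hat\gamma,\qquad \mathsf M=(1-\hat q)I_n+\hat q\,ZZ^\top/\hat\gamma .
$$
Let $\omega_i=(1-\hat q)/M_i$, with $\omega_i=1$ when $\lambda_i=0$. Consider the linear equations
$$
\|\mathsf M\hat\varepsilon\|^2=(1-\hat q)^2n\hat\sigma^2+\frac{p\hat\nu}{\hat\gamma^2},\qquad
\|\hat\varepsilon\|^2=\hat\sigma^2\sum_{i\le n}\omega_i^2+\frac{\hat\nu}{\hat\gamma^2}\sum_{i\le p}\frac{\lambda_i}{M_i^2}.
\tag{2.2}
$$
If $\sigma$ is known, set $\hat\sigma=\sigma$ and solve the first equation for $\hat\nu$. Otherwise solve both, and let $p^2\mathfrak d$ be the determinant of the system in the unknowns $(\hat\sigma^2,\hat\nu/\hat\gamma^2)$. Finally, put
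$$
\hat\tau=\frac1{\hat\gamma^2}\operatorname{av}\frac{\hat\sigma^2\lambda+\hat\nu(1-\lambda/\hat\gamma)^2}{M^2},\qquad
T=\hat\tau^{-1/2}\Sigma^{1/2}(\hat\beta^{\rm d}-\beta^\star).
$$
These are the estimators of [12] in different notation. There $\widehat{\mathsf{adj}}=\hat\gamma$, $\hat\eta_*=\hat\gamma+\hat\mu$ and $\hat\tau_{**}=\hat\nu/(\hat q\hat\mu)^2$.

## 3. Spectrum-Aware Debiasing

Constants $c,C>0$ depend only on $K$, and $p$ is assumed larger than such a constant.

### 3.1. Well-definedness

Let $\mathcal E=\mathcal E(K)$ be the event that $\hat\beta$, $\kappa$ and $\hat\mu$ exist and
$$
\|u\|^2\le K\sigma^2p,\qquad \hat\mu+\lambda_{\min}\ge1/K .
\tag{3.1}
$$
If $\sigma$ is unknown, $\mathcal E$ also requires $|\mathfrak d|\ge1/K$, which is the finite-sample form of the identifiability assumption in [12]. The second condition in (3.1) is observable. Some condition of this kind is needed, since (2.1) has no root when the Lasso selects $n<p$ variables. On $\mathcal E$ the minimizer is almost surely unique (Lemma A.2).

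**Proposition 3.1.** *Under Assumptions 1 and 2, suppose that one of the following holds.*

*(a) Either $\lambda_{\min}\ge1/K$ or $h_\Sigma$ is $1/K$-strongly convex. Moreover, $g_0\in\partial h_\Sigma(\Sigma^{1/2}\beta^\star+u_0)$ for some $u_0,g_0$ of norm at most $K\sigma\sqrt p$.*

*(b) $\Sigma=I$, $\|\beta^\star\|^2\le K\sigma^2p$, and $h=\lambda_0\|\cdot\|_1$ with $\lambda_0/\sigma\in[1/K,K]$.*

*(c) $I/K\preceq\Sigma\preceq KI$, $\|\beta^\star\|^2\le K\sigma^2p$, $\operatorname{rank}X\le(1-1/K)p$, and $h$ is a norm with $h\ge\sigma\|\cdot\|_1/K$.*

*Then, with probability at least $1-p^{-10}$, the quantities $\hat\beta,\kappa,\hat\mu$ exist and (3.1) holds with $K$ replaced by a constant $C$.*

Case (c) includes SLOPE with weights bounded below and the group Lasso with groups of bounded size.

### 3.2. Normality of the whole vector

**Theorem 3.2.** *Under Assumptions 1 and 2, for every $\delta\in[p^{-10},1/2]$ there is a vector $z\sim N(0,I_p)$, on an extension of the probability space, such that*
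$$
\mathbb P\Big(\mathcal E\cap\big\{\|T-z\|^2>C\log(1/\delta)\big\}\Big)\le\delta .
$$

Suppose that $\sum_p\mathbb P(\mathcal E^c)<\infty$, and take $\delta=p^{-2}$. Then, almost surely,
$$
\hat\tau^{-1/2}(\hat\beta^{\rm d}-\beta^\star)=\Sigma^{-1/2}(z+\mathsf{err}),\qquad p^{-1}\|\mathsf{err}\|^2=O(p^{-1}\log p).
$$
With Proposition 3.1(a), this contains the main theorem of [12]. For $\Sigma\succeq I/K$ it is their conjecture for ellipsoidal models and non-separable penalties, with $\mathcal E$ supplying the conditions left unspecified there. The conjecture is printed with $\Sigma^{1/2}z$. The case $h=0$ shows that the exponent must be $-1/2$.

### 3.3. Inference on a single contrast

Set $T=0$ outside $\mathcal E$.

**Theorem 3.3.** *Under Assumptions 1 and 2, let $a$ be a deterministic unit vector, let $f$ be 1-Lipschitz with $|f|\le1$, and let $\mathsf Z\sim N(0,1)$. Then*
$$
\big|\mathbb Ef(a^\top T)-\mathbb Ef(\mathsf Z)\big|\le
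C\Big(\frac1p+\mathbb P(\mathcal E^c)+\mathbb E\Big[\min\Big\{\frac{(a^\top u)^2}{\sigma^2p},1\Big\};\mathcal E\Big]\Big)^{1/2}.
$$

**Corollary 3.4.** *Let $\Sigma=I$ and $h(b)=\sum_ih_0(b_i)$, with $h_0$ and $\sigma$ fixed, and suppose that $\mathbb P(\mathcal E)\to1$. If $\mathcal I$ has fixed size and $\max_{i\in\mathcal I}|\beta_i^\star|=o(\sqrt p)$, then $T_{\mathcal I}\Rightarrow N(0,I_{|\mathcal I|})$.*

The condition on $\beta^\star$ holds for every $\mathcal I$ when the empirical law of $\beta^\star$ converges in $W_2$, as assumed in [12]. Thus the confidence intervals of [12] are valid for each coordinate of a deterministic signal.

**Proposition 3.5.** *There is a sequence of models with $K=2$ and $\mathbb P(\mathcal E)=1$, and unit vectors $a$, for which $|a^\top u|=\sigma\sqrt p$ and $a^\top T\Rightarrow N(0,6/5)$. For each small fixed $\delta$ and all large $p$, every coupling in these models has $\mathbb P(\|T-z\|^2>c\log(1/\delta))>\delta$.*

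## 4. Discussion

The results need no limiting spectrum, no limiting signal distribution, and no smoothness of the penalty. They do need Gaussian noise, a bounded spectrum, a known $\Sigma$, and exactly Haar singular vectors. In particular, we do not extend the spectral universality theorem of [12]. For penalties outside Proposition 3.1, the theorems remain valid, but the probability of $\mathcal E$ must be bounded separately.

## Appendix A. Preliminary

### A.1. Conventions and standard facts

By a change of variables we take $\sigma=1$ and $\Sigma=I$. An event is *negligible* if its measure is $O(p^{-20})$. Besides the usual tail bounds for Bernoulli sums and for Gaussian and spherical quadratic forms, we use the following facts.

- **(F1)** A function on $SO(k)$ that is 1-Lipschitz for the Hilbert–Schmidt norm is sub-Gaussian about its mean, with variance proxy $C/k$ [15].
- **(F2)** For locally Lipschitz $f$, we have $\mathbb E|f-\mathbb Ef|\le C\,\mathbb E\|\nabla f\|$ on Gaussian space. The same holds on $SO(p)$ with constant $C/\sqrt p$. Both follow from the isoperimetric inequality of [3].
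- **(F3)** If $P(\mathsf A)\le P'(\mathsf A^\varrho)+\delta$ for all closed sets $\mathsf A$, where $\mathsf A^\varrho$ is the closed $\varrho$-neighborhood, then $P$ and $P'$ have a coupling in which the distance exceeds $\varrho$ with probability at most $\delta$ [18].
- **(F4)** A sum of independent Bernoulli variables with total variance $V$ has all point probabilities at most $C/\sqrt V$.

### A.2. A normal form

Let $\xi=Q\varepsilon$, padded with independent standard normals if $n<p$. In products with $p\times p$ matrices, $\xi$ denotes its first $p$ coordinates. The optimality conditions are
$$
g\in\partial h(\beta^\star+u),\qquad Og+\Lambda Ou=\Lambda^{1/2}\xi .
$$

Let $s_2=1/(2K)$. Let $s_1=1/(4K)$ if $\lambda_{\min}\ge1/(2K)$, and $s_1=0$ otherwise. Put
$$
\tilde g=g+s_1u,\qquad \tilde u=u+s_2\tilde g,\qquad N_0=I-s_2(\Lambda-s_1).
$$
Then $\tilde g=\nabla\phi(\tilde u)$, where $\phi$ is the Moreau envelope with parameter $s_2$ of $h(\beta^\star+\cdot)+s_1\|\cdot\|^2/2$. The entries of $N_0$ lie in $[1/2,1]$, and
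$$
O\tilde g+N_0^{-1}(\Lambda-s_1)O\tilde u=N_0^{-1}\Lambda^{1/2}\xi .
$$

Both $u+g$ and $\tilde u$ are bi-Lipschitz coordinates on the graph of $\partial h$. Hence $\kappa$ exists exactly when $\nabla^2\phi(\tilde u)$ does. With $m(x)=(x+s_1)/(1+s_2(x+s_1))$, the new curvatures are $m(\kappa_i)$ and the new eigenvalues are $-m(-\lambda_i)$. The equations defining $(\hat\gamma,\hat\mu)$ can be written
$$
\operatorname{av}\frac{\hat\mu-\kappa}{\hat\gamma+\kappa}=\operatorname{av}\frac{\hat\gamma-\lambda}{\hat\mu+\lambda}=0 ,
$$
with the evident limiting form when $\hat\mu=\infty$. A Möbius map multiplies $(x-z)/(y-z)$ by a factor that does not depend on $z$. So the new solution is $\tilde\mu=m(\hat\mu)$ and $\tilde\gamma=-m(-\hat\gamma)$. Direct substitution gives
$$
\tilde\gamma\tilde u+\tilde g=\frac{\hat\gamma u+g}{1-s_2(\hat\gamma-s_1)},\qquad
\tilde\mu\tilde u-\tilde g=\frac{\hat\mu u-g}{1+s_2(\hat\mu+s_1)} .
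\tag{A.1}
$$

Dropping tildes, we are in the following setting, with a constant $L=L(K)$.

> **Normal form.** The map $g=\nabla\phi$ is $L$-Lipschitz and $\phi$ is convex. The matrices $\Lambda,\Xi$ are diagonal, with $0\preceq\Lambda\preceq LI$, $\operatorname{av}\lambda\ge1/L$ and $\Lambda/L\preceq\Xi\preceq L\Lambda$. The vector $u$ solves
> $$Og(u)+\Lambda Ou=b:=\Xi^{1/2}\xi. \tag{A.2}$$

Write $H=\nabla g(u)$, $A=O^\top\Lambda O$ and $B=(A+H)^{-1}$. Define
$$
\mathcal B_L=\{u:\ p/L\le\|u\|^2\le Lp,\ \|g(u)\|^2\le Lp\},\qquad
\mathcal E_L=\{u\in\mathcal B_L:\ \hat\mu(u)\ge1/L\}.
$$
For large $L$, the event $\mathcal E$ implies $u\in\mathcal E_L$ outside a negligible set. The upper bounds follow from $\|b\|\le C\sqrt p$. For the lower bound, $\|u\|\le c\sqrt p$ would place $b$ within $Cc\sqrt p$ of $Og(0)$, and this has exponentially small probability.

We work in normal form unless stated otherwise.

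**Lemma A.1.** *(i) Let $x,x'\asymp1$ and $q=x/(x+x')$. If $|\alpha(x)-q|+|\ell(x')-q|\le\epsilon\le c$, then $\hat\mu$ exists and $|x-\hat\gamma|+|x'-\hat\mu|\le C\epsilon$.*

*(ii) If $\hat\mu\ge1/L$, then $\hat\gamma,\hat\mu\asymp1$ and $\operatorname{av}\kappa\ge1/L$. Moreover, for some constant $c_0>0$, the counts $n_H=\#\{i:\kappa_i<c_0\}$ and $n_\Lambda=\#\{i:\lambda_i<c_0\}$ satisfy $n_H+n_\Lambda\le(1-c_0)p$.*

*Proof.* (i) Since $\ell=\Gamma/(\Gamma+\mathrm{id})$, we have $|x-\Gamma(x')|\le C\epsilon$. Hence $|\alpha(\Gamma(x'))-\ell(x')|\le C\epsilon$. On $[x'/2,2x']$, the function $\alpha\circ\Gamma-\ell$ has derivative at least $c$ and $\Gamma$ is Lipschitz. The claim follows.

(ii) The number $\hat\mu$ is the mean of the $\kappa_i$ with the decreasing weights $1/(\hat\gamma+\kappa_i)$. So $\hat\mu\le\operatorname{av}\kappa\le L$, and then $\hat\gamma=\Gamma(\hat\mu)\asymp1$. From $\hat q=\alpha(\hat\gamma)$ we get $n_H/p\le\hat q+Cc_0$. From $\hat q=\ell(\hat\mu)$ we get $\hat q\le(1-c)(1-n_\Lambda/p)+Cc_0$. Since $\hat q\ge c$, any small $c_0$ works. ∎

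### A.3. Singular spectra

If $\Lambda\succ0$, the map $u\mapsto b$ in (A.2) is a bi-Lipschitz bijection. The solution is then unique and has a density. The next lemma reduces the singular case to this one.

**Lemma A.2.** *Let $\Lambda$ have rank $n_0<p$, and let $\mathcal U$ be the event that (A.2) has a solution with $g\ne0$. Then $\mathcal E\subset\mathcal U$ up to a null set. On $\mathcal U$, the solution is almost surely unique and its law is absolutely continuous. If the zero eigenvalues of the original problem are replaced by $1/k$, the new solutions satisfy $u_k\to u$ and $H(u_k)\to H(u)$ in probability on $\mathcal U$.*

*Proof.* If $g(u)=0$, then $u\in\mathcal C=\arg\min\phi$ and $b\in\Lambda O\mathcal C$. This has probability zero unless $\dim\mathcal C\ge n_0$. In that case $H(u)$, if it exists, vanishes on the directions of $\mathcal C$. Lemma A.1(ii) excludes this on $\mathcal E$.

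Let $\Pi$ project onto $\ker\Lambda$, and consider the set of $(u,O)$ with $g(u)\ne0$ and $\Pi Og(u)=0$. Locally, write $O$ as the product of a rotation taking $g/\|g\|$ to $e_1$ and a matrix $O'$ with $\Pi O'e_1=0$. This covers the set by countably many Lipschitz charts of dimension $\dim\mathbb O(p)+n_0$. The map to $(O,b)$ is locally Lipschitz, and its target has the same dimension. By the area formula, almost every $(O,b)$ has countably many preimages. The solutions of (A.2) form a convex set on which $g$ is constant, so the solution is unique.

The perturbed convex objectives converge locally uniformly, so $u_k\to u$. For $x\ne0$, the density of $\Pi Ox$ is at most $C_p\|x\|^{n_0-p}$. By the density formula (B.3) below, the densities of $u_k$ are therefore bounded on each compact subset of $\{g\ne0\}$, uniformly for large $k$. The law of $u$ inherits this bound. Approximating $H$ in $L^1_{\rm loc}$ by continuous functions gives the last claim. ∎

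By Lemma A.1(i), $\hat\gamma$ and $\hat\mu$ also converge on $\mathcal E$. In the original coordinates $(Q\hat\varepsilon)_i=\xi_i-\sqrt{\lambda_i}(Ou)_i$, so every statistic in Section 3 converges as well. It therefore suffices to prove our estimates for $\Lambda\succ0$, with constants independent of $\lambda_{\min}$. We assume $\Lambda\succ0$ from now on.

## Appendix B. Result A: a comparison inequality

### B.1. Auxiliary variables

Let $u,g\ne0$ and $q\in(0,1)$. There is a unique $\eta>0$ such that, with $\gamma=q\eta$ and $\mu=(1-q)\eta$,
$$
r:=\gamma u+g\quad\text{is orthogonal to}\quad w:=\mu u-g .
$$
Indeed, $\eta$ is the positive root of a quadratic whose extreme coefficients have opposite signs. We have
$$
\eta u=r+w,\qquad \eta g=\mu r-\gamma w,\qquad \min(\gamma,\mu)\le\|g\|/\|u\|\le\max(\gamma,\mu).
\tag{B.1}
$$
The set of $u$ for which $r$ vanishes for some $\gamma$ is a locally Lipschitz curve, and we discard it.

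Choose measurably a plane $E=E(u)$ containing $u$ and $g$. Write $w=\|w\|\theta$, where $\theta\in E$ is a unit vector orthogonal to $r$. Put $\vartheta=O\theta$ and $W=(\mu+\Lambda)^{-1}$. Equation (A.2) is equivalent to each of
$$
Ou=W(b+\|w\|\vartheta),\qquad Or=W\big(\eta b+\|w\|(\gamma-\Lambda)\vartheta\big).
\tag{B.2}
$$

Let $\varphi_\Xi$ be the density of $b$. For $\varsigma\in\{0,p^{-3}\}$, define a measure on pairs $(u,O)$ by
$$
d\mathbb P_\varsigma=\varphi_\Xi(Og+\Lambda Ou)\det(A+H+\varsigma)\,du\,dO ,
\tag{B.3}
$$
and define $b$ and $\xi$ through (A.2). By change of variables, $\mathbb P_0=\mathbb P$. Since $\det(I+\varsigma B)\ge1+\varsigma\|B\|$, we also have
$$
(1+\varsigma\|B\|)\,d\mathbb P\le d\mathbb P_\varsigma .
\tag{B.4}
$$

Write $\det(tA+H+\varsigma)=\sum_j\mathsf D_jt^j$. Given $(u,O)$, draw an index $j$ with probability proportional to $\mathsf D_j$. Then draw $q$ from Beta$(j+1,p-j+1)$ conditioned on its interquartile interval $I_j$. The Beta density is at most $p+1$. Together with Chebyshev's inequality, this shows that every $q\in I_j$ satisfies
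$$
\min(q,1-q)\ge\frac1{4(p+1)},\qquad |pq-j|\le C\sqrt{\min(j,p-j)+1}.
\tag{B.5}
$$
This $q$ defines $\gamma,\mu,r,w,\vartheta$ on $\{g\ne0\}$. We call a realization of all these variables a *sample*.

### B.2. Averaging the determinant

Let $\mathsf e_j$ be the elementary symmetric polynomials. Put $c_j=\binom pj/\min_i\binom{p-2}{j-i}$, where the minimum is over $i\in\{0,1,2\}$ with $0\le j-i\le p-2$. Then $c_j\le p^2$, and $c_j\le C$ when $j/p\in[c,1-c]$.

**Lemma B.1.** *We have $\mathsf D_j\ge0$. Under Haar measure conditioned on the restriction of $O$ to $E$, the mean of $\mathsf D_j$ is at most $c_j\,\mathsf e_j(\lambda)\,\mathsf e_{p-j}(\kappa+\varsigma)/\binom pj$.*

*Proof.* Use an eigenbasis of $H$. By the Cauchy–Binet formula,
$$
\mathsf D_j=\sum_{|U|=|V|=j}\ \prod_{i\notin U}(\kappa_i+\varsigma)\prod_{i\in V}\lambda_i\ \det(O_{V,U})^2 .
$$
Write $O=O_0O'$, where $O'$ is Haar on the group fixing $E$ pointwise. Each minor equals $\langle x,(\wedge^jO')y\rangle$ for unit vectors $x,y\in\wedge^j\mathbb R^p$.

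The space $\wedge^j\mathbb R^p$ is an orthogonal sum of at most four invariant blocks, each a copy of $\wedge^kE^\perp$ with $k\in\{j,j-1,j-2\}$. On such a block, the second moment matrix of $(\wedge^kO')y$ commutes with coordinate sign changes and permutations, so it is scalar. If $x',y'$ are the components in this block, its contribution therefore has second moment $\|x'\|^2\|y'\|^2/\binom{p-2}k$. The Minkowski and Cauchy–Schwarz inequalities give $\mathbb E\det(O_{V,U})^2\le c_j/\binom pj$. ∎

### B.3. The inequality

Let $\pi^H$ be the law of a sum of independent Bernoulli variables with means $\gamma/(\gamma+\kappa_i+\varsigma)$. Let $\pi^\Lambda$ be the corresponding law for the means $\lambda_i/(\lambda_i+\mu)$. Fix disjoint index sets $S_1,S_2$, each of size at least $cp$, on which $\lambda_i\ge1/(2L)$.

**Proposition B.2.** *Let $S\in\{S_1,S_2\}$, and let $F\ge0$ be a Borel function of $(\gamma,r,\vartheta,\xi_{S^c})$. Then*
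$$
\int_{g\ne0}F\,d\mathbb P_\varsigma\le C\int_0^\infty\!\!\int_0^\infty
\mathbf E\Big[\frac{F}{\|\vartheta_S\|}\,\frac{\|u\|^2(1+\mu)^3}{\eta^2}\,e^{p\varsigma/\gamma}\sum_{j:\,q\in I_j}c_j\pi^H_j\pi^\Lambda_j\Big]\,dR\,d\gamma .
$$
*Under $\mathbf E$, the vectors $r,\vartheta,\xi$ are independent: $r$ is uniform on the sphere of radius $R$, $\vartheta$ is uniform on the unit sphere, and $\xi$ is standard Gaussian. The other variables are determined by $\gamma u+g(u)=r$, $q=\gamma\langle u,r\rangle/R^2$ and $\eta=\gamma/q$.*

*Proof.* The density of $(u,O,j,q)$ is
$$
2(p+1)\binom pjq^j(1-q)^{p-j}\,\mathbf 1_{I_j}(q)\,\mathsf D_j\,\varphi_\Xi(b).
$$
Given $(u,q)$, both $F$ and $b$ depend on $O$ only through its restriction to $E$. Apply Lemma B.1, and use the identity
$$
q^j(1-q)^{p-j}\mathsf e_j(\lambda)\mathsf e_{p-j}(\kappa+\varsigma)
=\pi_j^H\pi_j^\Lambda\cdot\det(\gamma+H+\varsigma)\cdot\frac{\det(\mu+\Lambda)}{\eta^p}.
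$$
The first determinant is at most $e^{p\varsigma/\gamma}\det(\gamma+H)$, and $\det(\gamma+H)\,du=dr$ at fixed $\gamma$.

Let $Y$ be the right side of the second identity in (B.2), regarded as a Gaussian vector for fixed $\vartheta$. Then $\varphi_\Xi(b)\det(\mu+\Lambda)/\eta^p$ is the density of $Y$ at $Or$. Given $\vartheta$, the point $Or$ is uniform on the sphere of radius $R=\|r\|$ in $\vartheta^\perp$. The map $x\mapsto(\|x\|,\langle x,\vartheta\rangle)$ has Jacobian one on that sphere. By the coarea formula, averaging over $Or$ gives $(|S^{p-2}|R^{p-2})^{-1}$ times the $F$-weighted density of $(\|Y\|,\langle Y,\vartheta\rangle)$ at $(R,0)$.

We bound this density conditionally on $\xi_{S^c}$. The coordinates of $Y_S$ are independent, with standard deviations of order $s=\eta/(1+\mu)$. So $\langle Y,\vartheta\rangle$ has density at most $C/(s\|\vartheta_S\|)$. Given its value, $\|Y\|^2$ is a constant plus $|S|-1$ independent noncentral chi-square variables with weights of order $s^2$. Its characteristic function at $\omega$ has modulus at most $(1+c\omega^2s^4)^{-(|S|-1)/4}$, so its density is at most $C/(s^2\sqrt p)$. The joint density is thus at most
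$$
\frac{CR}{s^3\sqrt p\,\|\vartheta_S\|}.
$$
For continuous compactly supported $F$, the spherical integral is continuous in the level, so the bound holds at $(R,0)$ itself. It then extends to Borel $F$.

It remains to replace $q$ by $\gamma$. At fixed $u$, differentiating $q=\gamma\langle u,r\rangle/\|r\|^2$ gives
$$
0<\frac{dq}{d\gamma}=\frac1\gamma\Big(q(1-q)+\frac{q^2\|w\|^2}{R^2}\Big)\le\frac{\eta\|u\|^2}{R^2}.
$$
Write $dr$ in polar coordinates and use $|S^{p-1}|/|S^{p-2}|\le C/\sqrt p$. The product of the scalar factors is at most
$$
Cp\cdot\frac{\eta\|u\|^2}{R^2}\cdot\frac R{\sqrt p}\cdot\frac{R}{s^3\sqrt p}=C\,\frac{\|u\|^2(1+\mu)^3}{\eta^2}.\qquad∎
$$

Since $\mathbf E\|\vartheta_S\|^{-2}\le C$, the factor $1/\|\vartheta_S\|$ is always handled by Cauchy–Schwarz.

## Appendix C. Result B: localization of the auxiliary variables

Fix a family of at most $C$ diagonal matrices $N$ of norm at most $C$, which may depend on $(\gamma,r)$. We take it to contain the finitely many matrices whose forms are evaluated below, each set to zero where it is undefined or too large. Define
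$$
\Delta_0=\sqrt p\,\big(|\alpha(\gamma)-q|+|\ell(\mu)-q|\big),
$$
$$
\Delta=1+\Delta_0+\sum_N\Big(\sqrt p\,|\vartheta^\top N\vartheta-\operatorname{av}N|+|\vartheta^\top N\xi|+\frac{|\xi^\top N\xi-\operatorname{tr}N|}{\sqrt p}\Big).
$$
Each form involving $\xi$ is a sum of two forms, one free of $\xi_{S_1}$ and the other free of $\xi_{S_2}$. Proposition B.2 applies to each piece.

Put $\epsilon=\sqrt{\log p/p}$. A sample is *typical* if the following hold.

- **(T1)** $\Delta_0/\sqrt p\le C\big(\epsilon\sqrt{q(1-q)}+\epsilon^2\big)$.
- **(T2)** $\Delta\le C\sqrt{\log p}$.
- **(T3)** $\|r\|\ge c\,\eta\sqrt p/(1+\mu)$.
- **(T4)** $(\vartheta^\top Wb)^2\le C\log p\cdot\vartheta^\top W\vartheta$.

**Lemma C.1.** *Atypical samples are negligible under $\mathbb P_\varsigma$ on $\{u\in\mathcal B_L,\ \|g\|^2\ge p/L\}$, and under $\mathbb P$ on $\{u\in\mathcal E_L\}$.*

*Proof.* On the first set, (B.1) and (B.5) give $c/p\le\gamma\le\eta\le Cp$, and $R\le\eta\|u\|$. The domain of integration and the prefactors in Proposition B.2 are therefore polynomially bounded. It suffices to make the remaining factor smaller than an arbitrary fixed power of $1/p$.

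If (T1) fails, then (B.5) and Bernstein's inequality make $\pi_j^H\pi_j^\Lambda$ that small. The shift $\varsigma$ changes $\alpha(\gamma)$ by only $O(p^{-2})$. Condition (T2) follows from the tail bounds for quadratic forms. For (T3), use (B.2) and the Gaussian small-ball bound for $Y_{S_1}$. For (T4), the conditional variance is $\vartheta^\top W\Xi W\vartheta\le L\,\vartheta^\top W\vartheta$.

On the second set $\varsigma=0$, and $g\ne0$ almost everywhere, because $H=0$ almost everywhere on $\{g=0\}$. The same proof works when $\|g\|\ge p^{-k}$, for any fixed $k$. It remains to treat smaller $g$, for which $\eta\le Cp^{1-k}$.

Use Lemma A.1(ii). If $j>n_H$, then $\pi_j^H\le p\gamma/c_0$. Otherwise $j<p-n_\Lambda$, and then $\pi_j^\Lambda\le p\mu/c_0$. In both cases $\pi_j^H\pi_j^\Lambda\le Cp\eta$. Since $R\le Cp^{3/2}\gamma$, this part has mass at most
$$
p^{C}\int_0^{Cp^{1-k}}\!\!\int_0^{Cp^{3/2}\gamma}\gamma^{-1}\,dR\,d\gamma ,
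$$
with $C$ independent of $k$. This is negligible for large $k$. ∎

**Lemma C.2.** *Consider a typical sample with $u\in\mathcal B_L$, and let $x>0$ be a small constant.*

*(a) We have $q\ge c$ and $\mu\le C$.*

*(b) If $\mu\ge x$, then, with constants that also depend on $x$, we have $\gamma,\mu,\|r\|^2/p\asymp1$ and*
$$
|\gamma-\hat\gamma|+|\mu-\hat\mu|+|\gamma-\Gamma(\mu)|\le C\Delta_0/\sqrt p,\qquad v^\top Av\ge c\|v\|^2\quad(v\in E).
$$

*(c) If $\hat\mu\ge1/L$, then $\mu\ge c$.*

*(d) If $\|g\|^2\ge p/L$ and $\mu<x$, then $c\le\gamma\le\Gamma(x)+2x$.*

*Proof.* (a) By (T1), $\alpha(\gamma)$ and $\ell(\mu)$ are at most $2q+C\epsilon^2$. Also $\alpha(\gamma)\ge\gamma/(\gamma+L)$ and $\ell(\mu)\ge1/(L(L+\mu))$. If $q$ is small, it follows that $\gamma\le1\le\mu$ and
$$
cq\le c\gamma/\mu\le\alpha(\gamma)\ell(\mu)\le8q^2+C\epsilon^4 .
$$
Since $q\ge c/p\gg\epsilon^4$, we get $q\ge c$. Then $\ell(\mu)\ge c$, so $\mu\le C$.

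(b) Here $\ell(\mu)\in[c,1-c]$, so the same holds for $q$, and $\gamma\asymp1$. The bounds on $r$ follow from (T3) and (B.1). The displayed parameter bounds follow from Lemma A.1(i) and its proof.

For the last claim, write $v=v_1u/\sqrt p+v_2\theta$. By (B.2),
$$
\Lambda^{1/2}Ov=v_1p^{-1/2}\Lambda^{1/2}Wb+\big(v_1p^{-1/2}\|w\|W+v_2\big)\Lambda^{1/2}\vartheta .
$$
By (T2), the first term has squared norm at least $cv_1^2$, and the cross term is $o(v_1^2+v_2^2)$. The whole vector also has norm at least $c|v_2|-C|v_1|$. These two bounds give the claim.

(c) We have $1-\ell(\mu)\ge\mu/(\mu+L)$ and $1-\alpha(\gamma)\ge\operatorname{av}\kappa/(\gamma+L)$. The argument of (a), applied to $1-q$, gives $1-q\ge c$. Hence $\gamma\le C\mu$. If $\mu$ were small, we would have $\gamma\le\hat\gamma$ and
$$
\alpha(\gamma)\le\alpha(\hat\gamma)=\ell(\hat\mu)\le\ell(\mu)-c ,
$$
which contradicts (T1).

(d) The lower bound follows from (B.1). Also $\|w\|\ge\|g\|-x\|u\|\ge c\sqrt p$ and $\vartheta^\top W\vartheta\ge c$. By (B.2), (T4) and (T2),
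$$
\frac1\eta=\frac{\langle u,w\rangle}{\|w\|^2}=\vartheta^\top W\vartheta+\frac{\vartheta^\top Wb}{\|w\|}
\ge(1-o(1))\,\vartheta^\top(x+\Lambda)^{-1}\vartheta=\frac{1-o(1)}{x+\Gamma(x)} .
$$
Since $\gamma\le\eta$, the upper bound follows. ∎

The curvatures need not be continuous in $u$. We therefore construct a cutoff that depends only on $G$, the Gram matrix of $(u,g)$ divided by $p$.

**Lemma C.3.** *There are a constant $L'$ and $C$-Lipschitz functions $\chi(G)\in[0,1]$ and $\Theta(G)=(\gamma^\circ,\mu^\circ,\tau^\circ)\in[c,C]^3$ with the following properties.*

*(a) If $\chi>0$, then $u\in\mathcal B_{L'}$ and $\|g\|^2\ge p/L'$.*

*(b) Typical samples with $u\in\mathcal E_L$ have $\chi=1$.*

*(c) Typical samples with $\chi>0$ satisfy $u\in\mathcal E_{L'}$, the conclusions of Lemma C.2(b), and*
$$
\big|(\gamma,\mu,\|r\|^2/p)-\Theta\big|\le C\Delta_0/\sqrt p .
$$

*Proof.* Put $\Psi_G(y)=\langle yu-g,\Gamma(y)u+g\rangle/p$, which is linear in $G$. By (B.1),
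$$
p\eta^2\Psi_G(y)=(y-\mu)(\mu+\Gamma(y))\|r\|^2+(\Gamma(y)-\gamma)(y+\gamma)\|w\|^2 .
\tag{C.1}
$$
For typical samples in $\mathcal E_L$, Lemma C.2 gives constants $y_0,c_1>0$ such that $\mu\ge2y_0$, $\|g\|^2\ge c_1p$ and $\Psi_G(y_0)\le-c_1$. Let $\chi$ equal one where the last two inequalities and those defining $\mathcal B_L$ hold. Let it vanish unless all of them hold up to a factor of two. This gives (a) and (b).

Suppose that $\chi>0$ and $\mu<x\le y_0$. Lemma C.2(d) and (C.1) give $\Psi_G(y_0)\ge-Cx$, which is impossible for small $x$. Thus $\mu\ge x$, and Lemma C.2(b) applies.

Finally, consider the Gram matrices given by (B.1) with $r\perp w$, $\gamma=\Gamma(\mu)$ exactly, $\mu,\|r\|^2/p\in[c,C]$ and $\|w\|^2/p\le C$. For these, the two terms in (C.1) have the same sign. Hence $|\Psi_G(y)|\ge c|y-\mu|$ for $y\in[c,C]$, while $\Psi_G(\mu)=0$. It follows that $(\gamma,\mu,\|r\|^2/p)$ is a Lipschitz function of $G$ on this set. Let $\Theta$ be a Lipschitz extension with values in $[c,C]^3$. For a sample as in (c), replacing $\gamma$ by $\Gamma(\mu)$ moves $G$ into this set by at most $C\Delta_0/\sqrt p$. ∎

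## Appendix D. The inverse Hessian

For fixed $u$, a *fibre* is a coset $O\cdot SO(E^\perp)$. The vector $b$ is constant on a fibre. By (B.3), the conditional law of $O$ given $u$ and the fibre is Haar measure tilted by $\det(A+H)$. Write $\mathbb E^*$ for this expectation.

Call a fibre *good* if $u\in\mathcal E_{L'}$ and $v^\top Av\ge c\|v\|^2$ on $E$, with the constant supplied by Lemma C.3(c). Put $\mathsf t_1=\operatorname{tr}B$, $\mathsf t_2=\operatorname{tr}BA$ and $\hat\eta=\hat\gamma+\hat\mu$.

**Lemma D.1.** *On a good fibre, for deterministic unit vectors $a,y$,*
$$
\mathbb E^*\|B\|\le C,\qquad
\mathbb E^*|\mathsf t_1-p/\hat\eta|+\mathbb E^*|\mathsf t_2-p\hat\gamma/\hat\eta|\le C\sqrt p,
$$
$$
|\mathbb E^*a^\top(A-\hat\gamma)By|\le C\big(p^{-1/2}+\|\Pi_E\zeta\|\big),\qquad
\zeta:=(A+\hat\mu)^{-1}(A-\hat\gamma)\Pi_Ea .
$$

*Proof.* Within this proof, $\mathbb P$ and $\mathbb E$ refer to untilted Haar measure on the fibre.

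*Step 1: the smallest eigenvalue.* Let $V$ be spanned by the eigenvectors of $H$ with $\kappa_i<c_0$. Let $V'$ be the intersection of $(OE)^\perp$ with the span of the coordinates having $\lambda_i\ge c_0$. By Lemma A.1(ii), $\dim V'\ge\dim V+c_0p-2$.

For a unit vector $v\in E^\perp$ and $s>0$, we have $\mathbb P(\|\Pi_{V'}Ov\|\le2s)\le(Cs)^{\dim V'}$. The unit sphere of $\Pi_{E^\perp}V$ has an $s$-net of size $(3/s)^{\dim V}$. Take $s$ to be a small constant. Outside probability $e^{-p}$, every $v\in V$ then satisfies $\|A^{1/2}v\|\ge c\|\Pi_{E^\perp}v\|$.

Goodness gives $\|A^{1/2}v\|\ge c\|\Pi_Ev\|-C\|\Pi_{E^\perp}v\|$, so $\|A^{1/2}v\|\ge c\|v\|$ on $V$. Since $H\succeq c_0\Pi_{V^\perp}$, the event $\mathcal A=\{A+H\succ c_2I\}$ has probability at least $1-e^{-p}$ for some constant $c_2>0$.

*Step 2: removing the tilt.* Put $\mathcal L=\operatorname{tr}\log\max(A+H,c_2)$ and $\tilde B=\max(A+H,c_2)^{-1}$, using functional calculus. We have
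$$
\det(A+H)\le e^{\mathcal L},\qquad \|B\|\det(A+H)\le e^{\mathcal L}/c_2 ,
$$
and $\det(A+H)=e^{\mathcal L}$ on $\mathcal A$. The function $\mathcal L$ is $C\sqrt p$-Lipschitz, so (F1) gives $\mathbb Ee^{2(\mathcal L-\mathbb E\mathcal L)}\le C$. Consequently the tilting density is bounded in $L^2$, and $\mathbb E^*[1+\|B\|;\mathcal A^c]\le Ce^{-p/2}$.

This proves the first bound, and lets us replace $B$ by $\tilde B$ at exponentially small cost. We write $B$ for $\tilde B$ in the rest of the proof. By (F1), the traces have $L^2$ fluctuations $O(1)$, and the bilinear forms below have fluctuations $O(p^{-1/2})$. By Cauchy–Schwarz, it suffices to compute untilted means.

*Step 3: the means.* Let $x\in E^\perp$ be a fixed unit vector, and let $(e_i)$ be an orthonormal basis of $E^\perp$. Differentiate $e_i^\top By$ along $Oe^{t\Omega_i}$, where $\Omega_i=xe_i^\top-e_ix^\top$. On $\mathcal A$, the derivative of $B$ is $-B(A\Omega_i-\Omega_iA)B$. Off $\mathcal A$, the derivative is bounded. Summing over $i$ and using invariance of Haar measure gives
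$$
\mathbb E\big[\mathsf t_2\,x^\top By-\mathsf t_1\,x^\top ABy\big]=O(1).
$$
If $Oy$ is held fixed instead of $y$, there is an additional term $\mathbb E[\mathsf t_1x^\top y]=O(\sqrt p)$.

Define $\bar\gamma=\mathbb E\mathsf t_2/\mathbb E\mathsf t_1$ and $\bar\mu=(p-\mathbb E\mathsf t_2)/\mathbb E\mathsf t_1$. Both are of order one, because $\operatorname{tr}A,\operatorname{tr}H\asymp p$. Whether $y$ or $Oy$ is fixed, we obtain
$$
\mathbb E\,x^\top(A-\bar\gamma)By=O(p^{-1/2}).
\tag{D.1}
$$
Exchanging the roles of $A$ and $H$ gives, for unit $x'\perp E$ with $Ox'$ fixed,
$$
\mathbb E\,x'^\top(H-\bar\mu)By=O(p^{-1/2}).
\tag{D.2}
$$

Since $(A+H)B=I$ on $\mathcal A$, (D.1) says that $\Pi_{E^\perp}\big(I-(H+\bar\gamma)\mathbb EB\big)$ has operator norm $O(p^{-1/2})$. Hence $\mathbb E\mathsf t_1=\operatorname{tr}(H+\bar\gamma)^{-1}+O(\sqrt p)$. In the same way, (D.2) gives $\mathbb E\mathsf t_1=\operatorname{tr}(\Lambda+\bar\mu)^{-1}+O(\sqrt p)$. As $\mathbb E\mathsf t_1=p/(\bar\gamma+\bar\mu)$, Lemma A.1(i) yields $|\bar\gamma-\hat\gamma|+|\bar\mu-\hat\mu|\le Cp^{-1/2}$. This proves the trace bounds.

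For the last bound, (D.1) handles $\Pi_{E^\perp}a$. For the other component, $(A-\hat\gamma)\Pi_Ea=(A+\hat\mu)\zeta$, and $O\zeta$ is constant on the fibre. The vector $x'=\Pi_{E^\perp}\zeta$ contributes
$$
x'^\top y-x'^\top(H-\hat\mu)By ,
$$
whose mean is $O(p^{-1/2})$ by (D.2). The vector $\Pi_E\zeta$ contributes at most $C\|\Pi_E\zeta\|$. ∎

A sample with $\chi>0$ whose fibre is not good must be atypical. Therefore (B.4), Lemma C.1 and Lemma D.1 give
$$
\mathbb E[1+\|B\|;\ \chi>0,\ \text{fibre not good}]=O(p^{-17}),\qquad \mathbb E[\|B\|;\ \chi>0]\le C .
\tag{D.3}
$$

## Appendix E. Proof of Theorem 3.2

**Proposition E.1.** *For $\delta\in[p^{-15},1/2]$ and $t=\log(1/\delta)$, there is $z\sim N(0,I_p)$ such that*
$$
\mathbb P\Big(u\in\mathcal E_L,\ \ \Delta+\big\|\sqrt p\,r/\|r\|-z\big\|>C\sqrt t\Big)\le\delta .
$$

*Proof.* It suffices to obtain the bound $C\delta$, since $\delta$ can then be rescaled.

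*Step 1: a window of width $p^{-1/2}$.* Differentiate (A.2) along $Oe^{s\Omega}$, with $\Omega$ antisymmetric, and with respect to $\xi$. Almost everywhere,
$$
\partial_\Omega u=-B(\Omega g+A\Omega u),\qquad \nabla_\xi u=BO^\top\Xi^{1/2}.
\tag{E.1}
$$
Hence $\chi\Theta$ has gradient at most $C\|B\|$ in $O$ and at most $C\|B\|/\sqrt p$ in $\xi$. Both gradients vanish almost everywhere on $\{\chi=0\}$.

Flipping the signs of the first row of $O$ and of $\xi_1$ leaves $u$ unchanged, so in this step we may take $O\in SO(p)$. By (F2) and (D.3),
$$
\mathbb E|\chi\Theta-\mathbb E\chi\Theta|\le C/\sqrt p .
$$
Apply Markov's inequality and Lemma C.3. There are deterministic $\gamma_0,R_0$ such that, on $\{u\in\mathcal E_L\}$ and outside probability $C\delta$,
$$
\gamma,\mu,R^2/p\asymp1,\qquad \|u\|^2\le Lp,\qquad
\sqrt p\,|\gamma-\gamma_0|+|R-R_0|\le C(\delta^{-1}+\Delta_0).
\tag{E.2}
$$
Let $\mathcal W$ be the event (E.2). It depends only on $(\gamma,r)$.

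*Step 2: domination with a dimension-free constant.* On $\mathcal W$, split the Bernoulli variables defining $\pi^\Lambda$ into two groups, containing $S_1$ and $S_2$ respectively. Each group has variance at least $cp$. If the sum equals $j$, one of the groups deviates from its mean by at least $|j-p\ell(\mu)|/2$. Applying Hoeffding's inequality to that group and (F4) to the other gives
$$
\pi_j^\Lambda\le Cp^{-1/2}e^{-c(j-p\ell(\mu))^2/p}.
$$
By (B.5) and Hoeffding's inequality for $\pi^H$,
$$
\sum_{j:\,q\in I_j}c_j\pi_j^H\pi_j^\Lambda\le Cp^{-1/2}e^{-2c\Delta_0^2}.
$$
By (E.2), one factor $e^{-c\Delta_0^2}$ is bounded by a function of $(\gamma,R)$ whose integral is at most $C\delta^{-2}p^{-1/2}$. The prefactor in Proposition B.2 is at most $Cp$. Thus, for some probability measure $\varpi$,
$$
\mathbb E[F;\mathcal W]\le C\delta^{-2}\int\mathbf E\big[Fe^{-c\Delta_0^2}/\|\vartheta_S\|\big]\,\varpi(d\gamma,dR).
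\tag{E.3}
$$

*Step 3: consequences.* Apply (E.3) to the tail of each piece of $\Delta$. This gives $\mathbb P(\mathcal W,\ \Delta>C\sqrt t)\le\delta$.

By (E.3) again, the law of $r/\|r\|$ restricted to $\mathcal W$ is at most $C\delta^{-2}$ times the uniform law. Let $z'$ be an independent standard Gaussian vector. Put $z''=\|z'\|\,r/\|r\|$ on $\mathcal W$, and $z''=z'$ elsewhere. The law of $z''$ is at most $C\delta^{-2}$ times the standard Gaussian law.

For a closed set $\mathsf A$ there are two cases. If its Gaussian measure is at most $\delta^3$, then $\mathbb P(z''\in\mathsf A)\le C\delta$. Otherwise, Gaussian concentration shows that $\mathsf A^{C\sqrt t}$ has Gaussian measure at least $1-\delta$. By (F3), there is a standard Gaussian $z$ with $\|z''-z\|\le C\sqrt t$ outside probability $C\delta$. Finally, $|\|z'\|-\sqrt p|\le C\sqrt t$ outside probability $\delta$. ∎

*Proof of Theorem 3.2.* Work on $\mathcal E$ with a typical sample. In normal form, put $\hat r=\hat\gamma u+g$ and $\hat w=\hat\mu u-g$. Lemma C.2 gives
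$$
\|\hat r-r\|+\|\hat w-w\|\le C\Delta,\qquad \|\hat r\|\asymp\sqrt p .
$$

Return to the original coordinates, keeping the symbols $r,\hat r,\hat w,\vartheta$ for the normal-form vectors. By (3.1), we have $\hat\gamma\asymp1$ and $M_i\asymp1$ for $i\le p$. By (A.1), $\hat\gamma u+g$ is a positive multiple of $\hat r$, with factor of order one. Likewise, $v=(1-\hat q)\hat\gamma u-\hat qg$ is a bounded nonnegative multiple of $\hat w$. Hence
$$
\|v\|\le C\sqrt p,\qquad \big\|Ov-\|v\|\vartheta\big\|\le C\Delta .
$$
The optimality equation gives the exact identities
$$
M_i(Q\hat\varepsilon)_i=(1-\hat q)\xi_i-\frac{\sqrt{\lambda_i}}{\hat\gamma}(Ov)_i,\qquad
M_i\big(O(\hat\gamma u+g)\big)_i=\sqrt{\lambda_i}\,\xi_i+\Big(1-\frac{\lambda_i}{\hat\gamma}\Big)(Ov)_i .
$$
All coefficients here are functions of $u$, and hence of $(\gamma,r)$. The resulting quadratic forms are therefore among those controlled by $\Delta$. The coordinates $i>p$ contribute only the independent sum $\sum_{i>p}\xi_i^2$. We add $p^{-1/2}|\sum_{i>p}(\xi_i^2-1)|$ to $\Delta$, which preserves its tail bounds because $n\le Kp$.

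Squaring and summing shows that both equations in (2.2) hold at $(\hat\sigma^2,\hat\nu)=(1,\|v\|^2/p)$, up to an error $O(\Delta\sqrt p)$. So the estimates differ from these values by $O(\Delta/\sqrt p)$. When $\sigma$ is unknown, this uses $|\mathfrak d|\ge1/K$. The second identity now gives
$$
\hat\tau=\frac{\|\hat\gamma u+g\|^2}{p\hat\gamma^2}+O(\Delta/\sqrt p).
$$
Since $T=\hat\tau^{-1/2}(u+g/\hat\gamma)$, we conclude that
$$
T=\big(1+O(\Delta/\sqrt p)\big)\sqrt p\,\hat r/\|\hat r\|=\sqrt p\,r/\|r\|+O(\Delta).
\tag{E.4}
$$
Proposition E.1 completes the proof. ∎

## Appendix F. Proof of Theorem 3.3

Work in normal form, and put
$$
\mathsf s=1+|a^\top u|+|a^\top g|,\qquad \eta^\circ=\gamma^\circ+\mu^\circ,\qquad T^\circ=\frac{a^\top(\gamma^\circ u+g)}{\sqrt{\tau^\circ}} .
$$
Let $\mathcal T$ be the event that the sample is typical and $\chi>0$. Let $\psi$ solve Stein's equation $\psi'(x)-x\psi(x)=f(x)-\mathbb Ef(\mathsf Z)$, with $|\psi|,|\psi'|\le C$ [8].

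*Integration by parts.* Let $\partial_i$ denote differentiation along $\Omega=ae_i^\top-e_ia^\top$, where $(e_i)$ is the standard basis. By (E.1),
$$
\partial_iu=-B\big(g_ia+u_iAa-(a^\top g)e_i-(a^\top u)Ae_i\big).
$$
Put $\partial_*=\sum_iu_i\partial_i$. On $\{\chi>0\}$,
$$
\sum_i\partial_iu_i=\mathsf t_1a^\top g+\mathsf t_2a^\top u+O(\sqrt p\,\|B\|),
$$
$$
\partial_*u=-pB(G_{12}a+G_{11}Aa)+O(\sqrt p\,\mathsf s\|B\|),\qquad |\partial_*G|\le C\sqrt p\,\|B\| .
$$
Take $F=\chi\eta^\circ\psi(T^\circ)/(p\sqrt{\tau^\circ})$, which is locally Lipschitz in $O$. Invariance of Haar measure gives $\mathbb E\sum_i\partial_i(Fu_i)=0$. The integrand vanishes almost everywhere on $\{\chi=0\}$. Elsewhere it equals
$$
\chi\frac{\eta^\circ}{\sqrt{\tau^\circ}}\psi(T^\circ)\,\frac{\mathsf t_1a^\top g+\mathsf t_2a^\top u}{p}
-\chi\frac{\eta^\circ}{\tau^\circ}\psi'(T^\circ)\,a^\top(\gamma^\circ+H)B(G_{12}a+G_{11}Aa)
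+O\Big(\frac{\mathsf s\|B\|}{\sqrt p}\Big).
\tag{F.1}
$$

*Averaging over the fibre.* By (D.3), fibres that are not good contribute $O(p^{-10})$. On a good fibre, apply Lemma D.1. The resulting conditional means are polynomially bounded, so it suffices to evaluate them on $\mathcal T$. There we may interchange the circled, hatted and auxiliary parameters at a cost of $O(\Delta/\sqrt p)$.

The first term of (F.1) has conditional mean $\chi T^\circ\psi(T^\circ)+O(\Delta\mathsf s/\sqrt p)$.

For the second term, put $y=G_{12}a-G_{11}Ha$. From $BA=I-BH$ we obtain
$$
a^\top(\hat\gamma+H)B(G_{12}a+G_{11}Aa)=\hat\gamma G_{11}+G_{12}-a^\top(A-\hat\gamma)By .
$$
Here $\hat\gamma G_{11}+G_{12}=\tau^\circ/\eta^\circ+O(\Delta/\sqrt p)$, because $\langle u,r\rangle=\|r\|^2/\eta$.

It remains to bound $\Pi_E\zeta$ in Lemma D.1. Let $N=(\Lambda+\hat\mu)^{-1}(\Lambda-\hat\gamma)$. Then $\operatorname{av}N=0$, so $\vartheta^\top N\vartheta=O(\Delta/\sqrt p)$. By (B.2), $(Or)^\top N\vartheta=O(\Delta+\|w\|)$. Expanding $\Pi_Ea$ in the basis $r/\|r\|,\theta$ gives
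$$
\|\Pi_E\zeta\|\le C\,\frac{|a^\top r|+\Delta+|a^\top\theta|\,\|w\|}{\sqrt p}\le C\,\frac{\Delta+\mathsf s}{\sqrt p}.
$$
So the second term has conditional mean $-\chi\psi'(T^\circ)+O(\Delta\mathsf s/\sqrt p)$. Altogether,
$$
\big|\mathbb E\chi\big(f(T^\circ)-\mathbb Ef(\mathsf Z)\big)\big|\le Cp^{-1/2}\,\mathbb E[\Delta\mathsf s;\mathcal T]+O(p^{-10}).
$$

*Conclusion.* On typical samples in $\mathcal E$ we have $\chi=1$, and (E.4) gives $|a^\top T-T^\circ|\le C\Delta\mathsf s/\sqrt p$. Hence
$$
|\mathbb Ef(a^\top T)-\mathbb Ef(\mathsf Z)|\le C\,\mathbb P(\mathcal E^c)+Cp^{-1/2}\,\mathbb E[\Delta\mathsf s;\mathcal T]+O(p^{-10}).
$$
Apply Proposition E.1 with $L'$ in place of $L$ and integrate the tails. This gives $\mathbb E[\Delta^2+(a^\top\hat r)^2;\mathcal T]\le C$. The normal-form vectors $u$ and $g$ are linear combinations, with bounded coefficients, of $\hat r$ and the original error $u_{\rm orig}$. Also $\mathsf s\le C\sqrt p$ on $\mathcal T$. Therefore
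$$
\mathbb E[\mathsf s^2;\mathcal T]\le C+Cp\,\mathbb P(\mathcal E^c)+C\,\mathbb E\big[\min\{(a^\top u_{\rm orig})^2,p\};\mathcal E\big].
$$
Cauchy–Schwarz finishes the proof. ∎

*Proof of Corollary 3.4.* We have $\hat\beta_i=\operatorname{Prox}_{h_0/\hat\gamma}(\hat\beta^{\rm d}_i)$ with $\hat\gamma\asymp1$. By nonexpansiveness, $|\hat\beta_i|\le|\hat\beta_i^{\rm d}|+O(1)$. Theorem 3.2 and $\hat\tau=O_{\mathbb P}(1)$ give $\hat\beta_i^{\rm d}-\beta_i^\star=O_{\mathbb P}(1)$. Thus $\hat\beta_i-\beta_i^\star=o_{\mathbb P}(\sqrt p)$ for $i\in\mathcal I$. Apply Theorem 3.3 to unit vectors supported on $\mathcal I$, and use the Cramér–Wold device. ∎

## Appendix G. Proofs of Propositions 3.1 and 3.5

*Proof of Proposition 3.1.* We begin in the original coordinates, with $\sigma=1$ and with the given $\Sigma$.

(a) The objective is strongly convex, so the minimizer exists. Subtract the pair $(u_0,g_0)$ in the optimality equation and take the inner product with $u-u_0$. Monotonicity gives $\|u-u_0\|\le C(\sqrt p+\|\xi\|)$.

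The curvatures exist almost surely by Section A.3. Indeed, if $\Lambda$ is singular then $h$ is strongly convex, and $g=0$ has probability zero. The function $\alpha\circ\Gamma-\ell$ is nonnegative at $\infty$. It is nonpositive at $0$ when $\lambda_{\min}>0$, and at $1/K$ when all $\kappa_i\ge1/K$. So a root satisfying (3.1) exists.

(b) and (c). The first step follows [4] in using a Kashin-type inequality. Comparing the objective with its value at $0$ gives $\|\hat\beta\|_1\le Cp$ and $\|X\hat\beta\|\le C\sqrt p$, outside a negligible event.

For each fixed unit vector $x$, we have $\|Xx\|\ge c$ with probability $1-e^{-cp}$. Since $\|X\|\le C$, a net argument extends this bound, with a smaller $c$, to all $sp$-sparse unit vectors for a small constant $s$. Every vector $x$ lies within $\|x\|_1/\sqrt{sp}$ of an $sp$-sparse vector. Hence
$$
\|x\|\le C\big(\|Xx\|+\|x\|_1/\sqrt p\big)\quad\text{for all }x ,
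$$
and $\|u\|\le C\sqrt p$. If $\lambda_{\min}\ge1/(2K)$, we finish as in (a). So assume $s_1=0$.

We next show that $\|g\|\ge c\sqrt p$. Suppose that $\|g\|\le s^2\sqrt p$ for a small constant $s$. Since $h$ is a norm,
$$
\|\hat\beta\|_1/K\le h(\hat\beta)=\langle X^\top\hat\varepsilon,\hat\beta\rangle\le Cs^2p .
$$
So $\hat\beta$ lies within $Cs\sqrt p$ of an $sp$-sparse vector. Project onto the left singular directions of $Z$ with $\lambda_i\ge1/2$, of which there are at least $p/(2K)$. The projection of $\hat\varepsilon$ has norm at most $Cs^2\sqrt p$. Hence the projection of $y$ lies within $Cs\sqrt p$ of one of at most $2^p$ subspaces of dimension at most $sp$, all determined by $X$. Given $X$, this has probability at most $e^{-cp}$ when $s$ is small.

Outside a negligible event, the normal form therefore satisfies $u\in\mathcal B_L$ and $\|g\|^2\ge p/L$. By Section A.3 we may pass to the approximating nonsingular problem, and by Lemma C.1 the sample is typical. If $\mu\ge x$ for a constant $x>0$, then Lemma C.2(b) gives $\hat\mu\ge x/2$. The same bound holds in the original coordinates, because $m(y)\le y$.

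Suppose instead that $\mu<x$, with $x$ small. Lemma C.2(d) gives $\gamma\asymp1$, so $1-q\le Cx$. Here and below the constants do not depend on $x$.

In case (c), we have $\ell(\mu)\le1-1/K+o(1)$, which contradicts (T1).

In case (b), (T3) and (B.1) give $\|r\|\asymp\sqrt p$. Moreover,
$$
r_i+\gamma\beta_i^\star=\gamma\hat\beta_i+(1+\gamma s_2)g_i .
$$
Thus $|r_i+\gamma\beta_i^\star|<\lambda_0$ implies $\hat\beta_i=0$ and $|g_i|<\lambda_0$, and the normal-form curvature of that coordinate is $1/s_2$. At least half of the $\beta_i^\star$ are bounded by a constant. For $r$ uniform on a sphere of radius of order $\sqrt p$, the inequality therefore holds for at least $cp$ indices, outside probability $e^{-cp}$. As in Lemma C.1, Proposition B.2 transfers this statement to our sample. Then $1-\alpha(\gamma)\ge c$, which contradicts (T1) for small $x$. ∎

*Proof of Proposition 3.5.* Take $n=p$ even, $\Sigma=I$, $\sigma=1$ known, and $\|\beta^\star\|^2=p$. Let half of the $\lambda_i$ equal $1/2$ and the rest equal $3/2$. Let $h$ be the convex indicator of $\{0\}$. Then $\hat\beta=0$, $\hat\mu=\infty$ and $\hat\gamma=1$, so $\mathcal E$ always holds. Also $\hat\nu\to1$ and $\hat\tau\to5/4$ in probability.

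Take $a=\beta^\star/\sqrt p$, and put $x=Oa$, which is uniform on the sphere. Then
$$
a^\top(\hat\beta^{\rm d}-\beta^\star)=\sqrt p\,(x^\top\Lambda x-1)+x^\top\Lambda^{1/2}\xi\ \Rightarrow\ N(0,\tfrac12+1).
$$
Hence $a^\top T\Rightarrow N(0,6/5)$. For small $\delta$, the upper $3\delta$-quantile of this law exceeds the upper $\delta$-quantile of $N(0,1)$ by at least $c\sqrt{\log(1/\delta)}$. This gives the lower bound for every coupling. ∎
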